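# The computational price of minimax estimation under arbitrary norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax rate for estimating a Gaussian mean in a convex set cannot, in general, be attained in polynomial time. For balls of norms on $\mathbb R^n$ with minimax risk $k\sigma^2$, the best worst-case risk achievable with $Q$ oracle calls is shown to be of order $\sigma^2\big(k+nk/(\sqrt{nk}+\log Q)\big)$. The optimal estimator does not use the radius of the ball. For norms given by an explicit polynomial time program, a gap of order $n^{1/4}$ persists under the randomized exponential time hypothesis.

**Contents.** 1. Abstract theory. 2. Application to norms given by an oracle. 3. Application to norms given by a program. 4. Proofs.

## 1. Abstract theory

Let $K$ be a norm on $\mathbb R^n$, $n\ge2$, and let $Y\sim N_n(\mu,\sigma^2I_n)$, where $\sigma>0$ and $K(\mu)\le r$. With $\|\cdot\|$ denoting the Euclidean norm, put
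$$\mathcal M(K,r,\sigma):=\inf_{\hat\mu}\sup_{K(\mu)\le r}\mathbb E\|\hat\mu-\mu\|^2,\qquad k:=\max\{1,\mathcal M(K,r,\sigma)/\sigma^2\}. \tag{1}$$
The estimator $Y$ shows that $k\le n$. Throughout, $C$ and $c$ are positive universal constants, and $Z,Z_1,Z_2,\dots$ are independent standard Gaussian vectors.

The size of the minimax risk is well understood. Continuing the entropy approach of Yang and Barron (1999) and their predecessors, Neykov (2023) determined it up to constants for every convex set. His estimator is not computationally feasible. The obvious feasible estimator, the projection of $Y$ on to the set, can miss the minimax rate by a power of $n$ (Zhang, 2013; Chatterjee, 2014; Prasadan and Neykov, 2025). This raises a basic question. *If one can optimize efficiently over a convex set, can one also estimate efficiently over it, at nearly the minimax rate?*

Positive answers, up to constants or logarithms, have been found for a growing list of sets. These include quadratically convex sets (Donoho, Liu and MacGibbon, 1990), linear images of the $\ell^1$ ball (Zhang, 2013) and ellitopes (Juditsky and Nemirovski, 2018). The most recent results cover certain bodies of type 2 (Neykov, 2025) and balls of symmetric norms (Neykov, 2026). To my knowledge the general question has remained open. Known computational barriers, such as that of Zhang, Wainwright and Jordan (2014), concern nonconvex sets.

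This paper gives a negative answer, and determines how the risk depends on the amount of computation. The upper bounds employ an idea that Chatterjee (2015) used to remove tuning parameters. It is to match the residual to the noise level, through the map
$$D_t(y):=\operatorname{argmin}\{K(\nu):\|y-\nu\|^2\le nt^2\}.$$
We also let simulated noise stand in for the data. In a similar spirit, Chatterjee observed that $K(Y)$ often hardly depends on $\mu$, and therefore estimated $\sigma$ by $K(Y)/K(Z)$. Here the substitution is made inside an entire algorithm, and it yields both the upper and the lower bounds.

The first result compares residual matching with the minimax risk.

**Theorem 1.1.** *For any nonnegative random variable $\hat\sigma$,*
$$\mathbb E\|D_{\hat\sigma}(Y)-\mu\|^2\le C\sigma^2\sqrt{nk}+4n\,\mathbb E|\hat\sigma^2-\sigma^2|.$$

This is a localized form of Chatterjee's Theorem 1.1. For the projection estimator, which needs $r$, a bound of this kind appears in Prasadan and Neykov (2025).

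The next result shows that simulated noise can improve an estimate. Starting from a point $\nu_0$, define
$$\nu_i:=D_{s_i}(\nu_{i-1}+s_iZ_i),\qquad s_i:=2^{-i}\sigma. \tag{2}$$

**Theorem 1.2.** *Fix $\nu_0\in\mathbb R^n$ and $I\ge1$. With probability at least*
$$\exp\big(-4\|\nu_0-\mu\|^2/\sigma^2-C(2^I\sqrt{nk}+4^Ik)\big),$$
*we have $K(\nu_I)\le r$ and $\|\nu_I-\mu\|^2\le C\sigma^2(k+2^{-I}\sqrt{nk})$.*

The reason is that $\nu_{i-1}+s_iZ_i$ can pass for a real observation of $\mu$ at noise level $s_i$, with probability about $\exp(-\|\nu_{i-1}-\mu\|^2/s_i^2)$. When it does, residual matching returns a better estimate, which makes the next imitation cheaper.

The same substitution also limits what an estimator can do. Take a unit vector $v$ and numbers $R>\rho>0$. Let $K_v$ be the norm whose unit ball is the convex hull of $\pm Rv$ and the Euclidean ball of radius $\rho$. Its dual norm is
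$$K_v^\circ(x)=\max\{\rho\|x\|,\,R|x\cdot v|\}. \tag{3}$$
Say that $x$ *detects* $v$ if $x\neq0$ and $R|x\cdot v|\ge\rho\|x\|$.

**Theorem 1.3.** *Let $\sigma=1$ and $R^2\ge2\rho^2$.*

*(a) $\mathcal M(K_v,1,1)\le1+\rho^2$.*

*(b) If $x$ does not detect $v$, then $K_v(x)=\|x\|/\rho$ and $K_v^\circ(x)=\rho\|x\|$.*

*(c) Suppose that a possibly randomized estimator has risk at most $R^2/8$ at $\mu=Rv$. When it is given the pure noise $Z$ in place of $Y$, its output detects $v$ with probability at least $e^{-R^2}/4$.*

Thus the statistical problem is easy if $v$ is known, the norm reveals nothing about $v$ at most points, and an accurate estimator can be used to search for $v$ without data. Bodies with hidden spikes are a classical device in convex geometry; see Bárány and Füredi (1987), Brieden et al. (2001) and Bhattiprolu, Lee and Naor (2021). The additional issue here is that the data point toward the spike. Part (c) bounds the value of this hint.

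## 2. Application to norms given by an oracle

In this section the estimator learns about $K$ through queries. A query consists of a point $x$ and a number $t\ge0$. The answer contains:

- $K(x)$, $K^\circ(x)$, and a subgradient of each at $x$ (zero if $x=0$);
- the Euclidean projection of $x$ on to $\{K\le t\}$;
- $D_t(x)$ and its norm.

Queries may be randomized and may depend on $Y$ and on earlier answers. The model is deliberately generous. For a well-conditioned norm, each answer can be approximated with polynomially many evaluations of $K$ (Grötschel, Lovász and Schrijver, 1988).

Given $\sigma$ and a budget of $Q\ge1$ queries, define an estimator $\hat\mu$ as follows.

---

**Step 1.** Let $Y_1:=Y+\sigma Z$, $Y_2:=Y-\sigma Z$ and $\nu_0:=D_{\sqrt2\sigma}(Y_1)$.

**Step 2.** Let $J:=\lceil\log_2n\rceil$. Make $\lfloor(Q-1)/J\rfloor$ independent runs of (2), each with $J$ steps. List the points produced in increasing order of $K$.

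**Step 3.** For each $\delta\in\{\sigma,2\sigma,4\sigma,\dots\}$ with $\delta\le200\sigma\sqrt n$, scan the list and build a set $N_\delta$. Add a point whenever the enlarged set $N$ has pairwise distances at least $\delta$ and satisfies
$$\sum_{\nu\in N}e^{-\|\nu-x\|^2/256\sigma^2}\le4\quad\text{for all }x\in N. \tag{4}$$
Also let $N_0:=\{\nu_0\}$.

**Step 4.** Minimize $\|Y_2-\nu\|^2+\delta^2$ over all $\delta$ and $\nu\in N_\delta$. Let $\hat\mu$ be the minimizing $\nu$.

---

The splitting in Step 1 follows Nemirovski (2000), and Step 4 is penalized selection in the manner of Birgé and Massart (2001). The procedure uses neither $r$ nor $k$. It makes at most $Q$ queries, and its other work is polynomial in $n$ and $Q$. Let
$$\Phi(n,k,Q):=k+\frac{nk}{\sqrt{nk}+\log Q}.$$

**Theorem 2.1.** *For every norm $K$ and every $\mu$ with $K(\mu)\le r$, with $k$ as in (1),*
$$\mathbb E\|\hat\mu-\mu\|^2\le C\sigma^2\,\Phi(n,k,Q).$$

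No estimator has a better guarantee, even one that is told $r$ and $k$.

**Theorem 2.2.** *Let $\sigma=1$, $2\le k\le n$ and $Q\ge1$. For every estimator $\tilde\mu$ that makes at most $Q$ queries, there are a norm $K$ with $\mathcal M(K,1,1)\le k$ and a vector $\mu$ with $K(\mu)\le1$ such that*
$$\mathbb E\|\tilde\mu-\mu\|^2\ge c\,\Phi(n,k,Q).$$
*The norm is within a factor $\sqrt2$ of a Hilbertian norm, and $\|x\|/\sqrt n\le K(x)\le\|x\|$ for all $x$.*

Together, the two theorems identify three regimes.

| Budget | Order of the optimal risk, divided by $\sigma^2$ |
|---|---|
| $\log Q\le\sqrt{nk}$ | $\sqrt{nk}$ |
| $\sqrt{nk}\le\log Q\le n$ | $nk/\log Q$ |
| $\log Q\ge n$ | $k$ |

In particular, every polynomial time estimator loses a factor of order $\sqrt n$ on some norm. The single convex program of Theorem 1.1 already has the optimal worst-case guarantee among estimators with up to $e^{\sqrt{nk}}$ queries. Reaching the minimax rate for all norms takes $e^{cn}$ queries.

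The hard norms have type 2 constant at most $\sqrt2$. Hence the result of Neykov (2025) cannot be extended to all well-conditioned bodies of type 2 without some further assumption.

## 3. Application to norms given by a program

One may suspect that Theorem 2.2 holds only because the definition of the norm is withheld. We now give the estimator that definition. An algorithm in this section is a randomized Turing machine that reads polynomially many digits of $Y$.

The randomized exponential time hypothesis, a version of the hypothesis of Impagliazzo and Paturi (2001), is the following statement. For some $\gamma>0$, no bounded-error randomized algorithm decides 3-SAT on $m$ variables in time $O(e^{\gamma m})$.

**Theorem 3.1.** *There is an explicit family of norms $K_\varphi$ on $\mathbb R^n$, indexed by strings $\varphi$ of length $O(n)$, with the following properties.*

*(a) We have $\|x\|/\sqrt n\le K_\varphi(x)\le\|x\|$. Given $\varphi$, a rational vector $x$ and an integer $b$, the numbers $K_\varphi(x)$ and $K_\varphi^\circ(x)$ can be computed to $b$ digits in time polynomial in $n$, $b$ and the length of $x$.*

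*(b) Suppose that a polynomial time algorithm, given $\varphi$ and $Y\sim N_n(\mu,I_n)$, has risk at most $\alpha(n)$ whenever $\mathcal M(K_\varphi,1,1)\le2$ and $K_\varphi(\mu)\le1$. If $\alpha(n)=O(\log n)$, then $\mathrm{NP}=\mathrm{RP}$. If $\alpha(n)=o(n^{1/4})$, then the randomized exponential time hypothesis is false.*

The spike of $K_\varphi$ is an encoding of a satisfying assignment. The norm can be evaluated without knowing the assignment, because the spike matters only at points correlated with it, and from such a point it can be decoded. Encoding witnesses with list-decodable codes is an idea of Kumar and Sivakumar (1999).

Some questions remain. In the model of this section, the lower bound $n^{1/4}$ does not match the upper bound $n^{1/2}$ of Theorem 1.1. The hard norms are constructed for the purpose, and I do not know whether a similar gap occurs for sets described by small linear programs. Finally, Theorem 2.1 requires $\sigma$ to be known, although Theorem 1.1 does not.

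## 4. Proofs

By scaling, we take $\sigma=1$. Write $T:=\{K\le r\}$.

### 4.1. Proof of Theorem 1.1

We first recall the geometry of $D_t$ from Chatterjee (2015). If $\|y\|^2\le nt^2$, then $D_t(y)=0$. Otherwise every minimizer lies on the sphere $\|y-\nu\|^2=nt^2$, since an interior point could be shrunk toward the origin. The minimizers form a convex set, so there is only one. The same shrinking argument shows that it is the projection of $y$ on to the $K$-ball of radius $K(D_t(y))$. The angle at a projection is obtuse, and so
$$\|D_t(y)-\mu\|^2\le\|y-\mu\|^2-nt^2\quad\text{if }K(D_t(y))>K(\mu). \tag{5}$$

**Lemma 4.1.** *If $N\subset T$ has pairwise distances at least $100\sqrt k$, then $\sum_{\nu\in N}e^{-\|\nu-x\|^2/256}\le4$ for every $x\in T$.*

*Proof.* Let $h(u)$ be the number of $\nu\in N$ with $\|\nu-x\|^2\le u$. Replace each of these points by $x+(\nu-x)/25$. The new points lie in $T$ by convexity, and they are at least $4\sqrt k$ apart.

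The minimax risk is at most $k$. So by Markov's inequality, the minimal average error probability for testing among the new points is at most $1/4$. Each of the corresponding Gaussian laws has Kullback–Leibler divergence at most $u/1250$ from $N_n(x,I_n)$. Fano's inequality gives
$$\tfrac34\log h(u)\le\log2+u/1250,$$
and hence $h(u)\le e^{1+u/900}$. The sum in the lemma equals
$$\frac1{256}\int_0^\infty h(u)e^{-u/256}\,du\le\frac{e}{1-256/900}<4.\qquad\square$$

**Lemma 4.2.** *Let $\mu\in T$, $0<s\le\sqrt2$ and $y=\mu+sZ$. There is a random variable $W\ge0$ with $(\mathbb EW^2)^{1/2}\le C(k+s\sqrt{nk})$ such that for all $t\ge0$,*
$$\|D_t(y)-\mu\|^2\le W+4n|t^2-s^2|.$$

*Proof.* Let $\delta=100\sqrt k$. Let $N$ be a maximal subset of $T$ that contains $\mu$ and has pairwise distances at least $\delta$. Put
$$\Xi:=\max_{\nu\in N}\big(2sZ\cdot(\nu-\mu)-\tfrac12\|\nu-\mu\|^2\big)\ge0.$$
By Lemma 4.1,
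$$\mathbb Ee^{\Xi/8s^2}\le\sum_{\nu\in N}e^{-\|\nu-\mu\|^2/32s^2}\le4,$$
so $\mathbb E\Xi^2\le Cs^4$.

Every $\nu\in T$ is within distance $\delta$ of a point of $N$. Using $(a+\delta)^2\le\frac32a^2+3\delta^2$, we get
$$2sZ\cdot(\nu-\mu)\le\tfrac34\|\nu-\mu\|^2+V,\qquad V:=\Xi+\tfrac32\delta^2+2s\delta\|Z\|.$$

Now let $\nu=D_t(y)$. If $K(\nu)\le K(\mu)$, then $\nu\in T$, and
$$\begin{aligned}\|\nu-\mu\|^2&=\|y-\nu\|^2-s^2\|Z\|^2+2sZ\cdot(\nu-\mu)\\&\le nt^2-s^2\|Z\|^2+\tfrac34\|\nu-\mu\|^2+V.\end{aligned}$$
If $K(\nu)>K(\mu)$, then (5) applies. In both cases the claim holds with $W:=4V+4s^2\big|\|Z\|^2-n\big|$. The moment bound follows from $\operatorname{Var}\|Z\|^2=2n$, $k\ge1$ and $s\le\sqrt2$. $\square$

Theorem 1.1 follows by taking $s=1$ and $t=\hat\sigma$, since $k\le\sqrt{nk}$.

### 4.2. Proofs of Theorems 1.2 and 1.3

**Lemma 4.3.** *For any $\mu,\nu\in\mathbb R^n$, $s>0$ and measurable $f:\mathbb R^n\to[0,1]$,*
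$$\mathbb Ef(\nu+sZ)\ge e^{-\|\nu-\mu\|^2/s^2}\big(\mathbb Ef(\mu+sZ)\big)^2.$$

*Proof.* Under $N_n(\nu,s^2I_n)$, the likelihood ratio of $N_n(\mu,s^2I_n)$ has second moment $e^{\|\nu-\mu\|^2/s^2}$. Apply the Cauchy–Schwarz inequality and use $f^2\le f$. $\square$

*Proof of Theorem 1.2.* Let $b_i:=C_1(k+2^{-i}\sqrt{nk})$ and
$$A_i:=\{y:K(D_{s_i}(y))\le r,\ \|D_{s_i}(y)-\mu\|^2\le b_i\}.$$
Consider $y=\mu+s_iZ$. With probability at least $1/2$ we have $\|Z\|^2\le n$. Then $\mu$ is feasible in the definition of $D_{s_i}(y)$, so the first condition holds. By Lemma 4.2 and Markov's inequality, the second condition fails with probability at most $1/4$ if $C_1$ is a large enough universal constant. Thus $\mathbb P(\mu+s_iZ\in A_i)\ge1/4$.

By Lemma 4.3,
$$\mathbb P(\nu_{i-1}+s_iZ_i\in A_i\mid\nu_0,\dots,\nu_{i-1})\ge\tfrac1{16}\exp(-4^i\|\nu_{i-1}-\mu\|^2).$$
So these events occur for all $i\le I$ with probability at least
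$$16^{-I}\exp\Big(-4\|\nu_0-\mu\|^2-\sum_{i=2}^I4^ib_{i-1}\Big).$$
Summing the geometric series gives the stated bound. $\square$

*Proof of Theorem 1.3.* The component orthogonal to $v$ of any point of the unit ball has length at most $\rho$. Hence the estimator $(Y\cdot v)v$ has risk at most $1+\rho^2$. This is (a).

If $x\neq0$ does not detect $v$, then $K_v^\circ(x)=\rho\|x\|$ by (3). The inequality $K_v(x)K_v^\circ(x)\ge\|x\|^2$ gives $K_v(x)\ge\|x\|/\rho$. The reverse inequality holds for all $x$ by the definition of the unit ball. This is (b).

For (c), Markov's inequality shows that at $\mu=Rv$ the output is within $R/2$ of $Rv$ with probability at least $1/2$. Such an output is nonzero and makes an angle of at most $\pi/6$ with $v$. It therefore detects $v$, since $\cos(\pi/6)>\rho/R$. Apply Lemma 4.3 with $\nu=0$, letting $f(y)$ be the probability that the output on input $y$ detects $v$. $\square$

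### 4.3. Proof of Theorem 2.1

The vectors $Y_1$ and $Y_2$ are independent with law $N_n(\mu,2I_n)$. So $Y_2$ is independent of the sets $N_\delta$. Let
$$\Delta:=\min_{\delta,\ \nu\in N_\delta}\big(\|\nu-\mu\|^2+\delta^2\big).$$
We first show that
$$\mathbb E\|\hat\mu-\mu\|^2\le2\,\mathbb E\Delta+C. \tag{6}$$

Condition on the sets $N_\delta$, and write $Y_2=\mu+\sqrt2Z'$. If $N_\delta$ is nonempty, let $x$ be its point nearest to $\mu$. Then $\|\nu-x\|\le2\|\nu-\mu\|$ for all $\nu\in N_\delta$, so (4) gives
$$\sum_{\nu\in N_\delta}e^{-\|\nu-\mu\|^2/64}\le4.$$
Define
$$\Xi:=\max_{\delta,\ \nu\in N_\delta}\big(2\sqrt2Z'\cdot(\nu-\mu)-\tfrac12\|\nu-\mu\|^2-\delta^2\big).$$
Then $\mathbb Ee^{\Xi/16}\le4\sum_\delta e^{-\delta^2/16}\le C$, and so $\mathbb E\Xi\le C$. Let $\nu^*$ attain the minimum in $\Delta$. The definition of $\hat\mu$ gives
$$\tfrac12\|\hat\mu-\mu\|^2\le\Delta+\Xi-2\sqrt2Z'\cdot(\nu^*-\mu).$$
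The last term has mean zero, and (6) follows.

Put $q:=\min\{\log Q,n\}$, and note that $\Phi(n,k,Q)\ge nk/(\sqrt{nk}+q)$. Let $\Delta_0:=\|\nu_0-\mu\|^2$. Then $\Delta\le\Delta_0$, and $\mathbb E\Delta_0^2\le Cnk$ by Lemma 4.2.

Let $\eta\in(0,1)$ be a small universal constant. If $q<2\sqrt{nk}/\eta$, the bound $\mathbb E\Delta\le C\sqrt{nk}$ completes the proof. Otherwise, let $I$ be the largest integer with $2^I\le\eta q/\sqrt{nk}$. Then $1\le I\le J$, and since $q\le n$,
$$2^I\sqrt{nk}+4^Ik\le\eta q+\eta^2q^2/n\le2\eta q.$$

Call a run *successful* if its $I$-th point satisfies $K(\nu_I)\le r$ and $\|\nu_I-\mu\|^2\le Cnk/q$. Condition on $Y_1$, and suppose that $\Delta_0\le q/16$. If $\eta$ is small enough, Theorem 1.2 shows that each run succeeds with probability at least $e^{-q/2}\ge Q^{-1/2}$.

Since $\log Q\ge2\sqrt n/\eta$, we have $J\le(\log Q)^2$. For small $\eta$, there are therefore at least $Q^{3/4}$ runs. All of them fail with probability at most $\exp(-Q^{1/4})\le1/q$.

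Suppose that some run succeeds, and let $\nu$ be its $I$-th point. Take the value of $\delta$ in $[100\sqrt k,200\sqrt k)$. When the scan reaches $\nu$, every point accepted so far lies in $T$, because the list is ordered by norm. If $\nu$ is at distance at least $\delta$ from all of them, then (4) holds by Lemma 4.1 and $\nu$ is accepted. In either case $N_\delta$ contains a point within $\delta$ of $\nu$. Thus $\Delta\le C(nk/q+k)\le Cnk/q$.

Using $\Delta\le\Delta_0$ on the remaining events, we obtain
$$\mathbb E\Delta\le\frac{Cnk}q+\frac q{16}\cdot\frac1q+\frac{16\,\mathbb E\Delta_0^2}q\le\frac{Cnk}q.$$
Since $q\ge\sqrt{nk}$, this and (6) prove the theorem. $\square$

### 4.4. Proof of Theorem 2.2

Let
$$\rho^2:=\frac k2,\qquad\lambda:=\log(9(Q+1)),\qquad R^2:=\min\Big\{\frac{\rho\sqrt n}2,\ \frac{n\rho^2}{4\lambda}\Big\}.$$
Then
$$R^2\ge\frac{c\,nk}{\sqrt{nk}+\log Q}\qquad\text{and}\qquad\frac{n\rho^2}{2R^2}\ge R^2+\lambda. \tag{7}$$

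First suppose that $R^2<k$, so that $\Phi(n,k,Q)\le Ck$. Take $K(x)=\|x\|/\sqrt k$. The zero estimator shows that $\mathcal M(K,1,1)\le k$. Give $\mu$ independent symmetric coordinates $\pm\sqrt{k/n}$. Since $k\le n$, every estimator misjudges each sign with probability at least $c$. The Bayes risk is therefore at least $ck$, which proves the theorem in this case.

Now suppose that $R^2\ge k=2\rho^2$, and let $K_0(x):=\|x\|/\rho$. We claim that the oracles for $K_v$ and $K_0$ agree on every query $(x,t)$ for which $x$ does not detect $v$.

This is clear for $x=0$. The nonzero points that do not detect $v$ form an open set, so the values and subgradients agree by Theorem 1.3(b). Next, let $u:=x/\|x\|$. For all $\nu$,
$$u\cdot\nu\le K_v^\circ(u)K_v(\nu)=\rho K_v(\nu)\le\|\nu\|.$$
It follows that the projection of $x$ on to $\{K_v\le t\}$ is $\min\{\|x\|,t\rho\}u$, and that $D_t(x)=(\|x\|-\sqrt n\,t)_+u$. These are the answers for $K_0$, and the claim is proved.

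Run $\tilde\mu$ on the input $Z$ with the oracle for $K_0$. Its query points and its output are at most $Q+1$ vectors, whose joint law does not involve $v$. If $v$ is uniform on the sphere, the standard bound for spherical caps shows that a fixed vector detects $v$ with probability at most $2e^{-n\rho^2/2R^2}$. By (7), there is therefore a fixed $v$ that is detected by one of these vectors with probability at most
$$2(Q+1)e^{-n\rho^2/2R^2}\le\tfrac29e^{-R^2}.$$

Outside this event, the run with the oracle for $K_v$ is identical, by the claim. So on the input $Z$, and with the oracle for $K_v$, the output detects $v$ with probability less than $e^{-R^2}/4$. By Theorem 1.3(c), the risk at $\mu=Rv$ exceeds $R^2/8\ge c\,\Phi(n,k,Q)$.

Finally, $\mathcal M(K_v,1,1)\le1+k/2\le k$ and $1\le\rho<R\le\sqrt n$. By (3), $K_v^\circ$ is within a factor $\sqrt2$ of the Hilbertian norm $(\rho^2\|x\|^2+R^2(x\cdot v)^2)^{1/2}$, and duality gives the corresponding statement for $K_v$. $\square$

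### 4.5. Proof of Theorem 3.1

We use three known results.

1. *Weighted list decoding* (Guruswami and Sudan, 1999). Let $\ell$ be prime, let $d\ge1$, and let $\omega_{ij}$, $(i,j)\in\mathbb F_\ell^2$, be nonnegative integers. All polynomials $f$ of degree at most $d$ with $\sum_i\omega_{i,f(i)}>(d\sum_{i,j}\omega_{ij}^2)^{1/2}$ can be listed in time polynomial in $\ell$, $d$ and $\sum\omega_{ij}$.

2. *Isolation* (Valiant and Vazirani, 1986). In polynomial time one can draw a system of at most $m+1$ linear equations over $\mathbb F_2$ with the following property. Any fixed nonempty subset of $\{0,1\}^m$ contains exactly one solution with probability at least $1/(8m)$.

3. *Optimization from membership* (Grötschel, Lovász and Schrijver, 1988, Section 4.3). Suppose that a convex body lies between two given concentric balls and has a polynomial time membership test. Then its support function can be computed to $b$ digits in time polynomial in $b$ and the input length.

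A string $\varphi$ consists of a 3-CNF formula on $m\ge2$ variables without repeated clauses, at most $m+1$ linear equations over $\mathbb F_2$, and an integer $a\in[2,m]$. Let $S\subset\{0,1\}^m$ be the set of assignments satisfying both the formula and the equations.

Let $\ell$ be the least prime exceeding $4m^2$, and put $n:=\ell^2$. Then $16m^4\le n\le64m^4$, and $\varphi$ has length $O(n)$. Index the coordinates of $\mathbb R^n$ by $\mathbb F_\ell^2$. For $w\in\{0,1\}^m$, let $f_w(z):=\sum_{j=1}^mw_jz^{j-1}$. Let $e_w$ be the unit vector that equals $\ell^{-1/2}$ on the graph of $f_w$ and vanishes elsewhere. Define $K_\varphi$ to be the norm whose unit ball is the convex hull of the Euclidean unit ball and the points $\pm\sqrt a\,e_w$, $w\in S$.

**Lemma 4.4.** *Given a rational $x\ne0$, one can list in polynomial time all $w\in\{0,1\}^m$ with $\sqrt a\,|x\cdot e_w|\ge\|x\|$.*

*Proof.* Take $\omega_{ij}:=\lfloor\ell|x_{ij}|/\|x\|\rfloor$, so that $\sum\omega_{ij}\le\sum\omega_{ij}^2\le\ell^2$. Any such $w$ satisfies
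$$\sum_i\omega_{i,f_w(i)}\ge\ell\sqrt{\ell/a}-\ell\ge\ell(2\sqrt m-1)>\ell\sqrt{m-1}.$$
So $f_w$ appears in the list given by result 1 with $d=m-1$. Check each member of that list. $\square$

The two-sided bound in part (a) holds because $1\le a\le n$. The dual norm is
$$K_\varphi^\circ(x)=\max\Big\{\|x\|,\ \sqrt a\max_{w\in S}|x\cdot e_w|\Big\}.$$
Only the assignments listed by Lemma 4.4 can affect this maximum, and each of them can be tested for membership in $S$. Thus the rational number $K_\varphi^\circ(x)^2$ can be computed exactly in polynomial time. Since $K_\varphi$ is the support function of $\{K_\varphi^\circ\le1\}$, result 3 completes the proof of (a).

For (b), take a 3-CNF formula on $m$ variables, and suppose that an integer $a\in[2,m]$ satisfies $a\ge8\alpha(n)$. Consider the following trial. Draw equations as in result 2, and form $\varphi$. Run the estimator on $\varphi$ and simulated pure noise. If the output is nonzero, apply Lemma 4.4 to it, and accept if a listed assignment satisfies the formula. The digits of the noise can be sampled in polynomial time with total variation error at most $2^{-n}$.

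An unsatisfiable formula is never accepted. For a satisfiable formula, $S$ is a singleton $\{w\}$ with probability at least $1/(8m)$. In that case $K_\varphi$ is the norm of Theorem 1.3 with $v=e_w$, $\rho=1$ and $R^2=a$. Its minimax risk is at most $2$, so the estimator has risk at most $\alpha(n)\le a/8$ at $\mu=\sqrt a\,e_w$. By Theorem 1.3(c), the output on pure noise detects $e_w$ with probability at least $e^{-a}/4$, and then $w$ is listed.

Allowing for the sampling error, a trial accepts with probability at least $e^{-a}/(64m)$. Repeating it decides 3-SAT, with one-sided error, in time $e^am^{O(1)}$.

If $\alpha(n)=O(\log n)$, then for large $m$ we may take $a=O(\log m)$, and so $\mathrm{NP}=\mathrm{RP}$. If $\alpha(n)=o(n^{1/4})$, then $\alpha(n)=o(m)$. For any $\varepsilon\in(0,1)$ and large $m$ we may take $a=\lceil\varepsilon m\rceil$, which contradicts the randomized exponential time hypothesis. $\square$
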